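# A rejection-free Monte Carlo method for densely connected spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a Monte Carlo method for Ising systems whose energy has a sparse component, of connectivity $K$ and arbitrary strength, and a dense component, with arbitrary signs and no assumed geometry. The reduced-rejection-rate (RRR) method leaves the dense component to an acceptance test, so it still rejects moves and pays for the full connectivity. In our sketched rejection-free (SRF) method, each spin computes its flip rate from a small stored sample of its dense interactions. Every step flips a spin, and the Boltzmann distribution is sampled without bias. If $L$ bounds the total dense interaction of a spin in units of the temperature, a flip costs $O(K+L+L^2/\eta)$ operations, for any system size and any Metropolis acceptance rate. For every observable, the asymptotic variance per flip is at most $1+4\sqrt\eta$ times that of the Bortz–Kalos–Lebowitz algorithm. A variant reproduces heat-bath trajectories from any initial condition, to any prescribed accuracy, at a logarithmic extra cost. For runs of length proportional to the system size, we show that its cost is optimal up to the logarithm. All results are analytical.

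## I. Introduction

Single-flip Monte Carlo Markov chains lose time in two ways. At low temperature the acceptance rate $a$ is small, and about $1/a$ moves are tried for each one carried out. On a dense graph, where a spin has $D\gg1$ neighbors, each flip changes $D$ local fields.

The algorithm of Bortz, Kalos and Lebowitz (BKL) [1] and the waiting time method [2] remove the first cost and keep the second. Baldassi's RRR method [3] is designed for energies with a sparse and a dense component. It nearly eliminates the rejections due to the sparse one. Those due to the dense one remain, as does the cost of evaluating it.

Other work has followed two lines. The first develops informed moves: locally balanced proposals [4], of which the RRR prior is an instance, the corresponding jump processes [5,6], and informed importance tempering [7,8]. On a dense graph these methods still pay the factor $D$.

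The second line reduces the factor $D$. It includes the stochastic cutoff method [9], clock Monte Carlo [10], predecision schemes [11] and exact minibatching [12,13]. The closest result to ours is that of Zhang and De Sa [12], whose Gibbs and Metropolis updates cost $O((1+L)^2)$ each and lose only a constant factor in the spectral gap. These methods visit sites regardless of their chance of flipping, so they pay the factor $1/a$.

In this paper we remove both factors. To our knowledge, no earlier method does so for general couplings.

Consider $N$ spins $\sigma\in\{-1,+1\}^N$ with distribution $\pi(\sigma)\propto e^{-\beta E(\sigma)}$, where $E=E_s+E_d$. For the sparse part $E_s$, we assume that a flip changes the energy shifts of at most $K\ge1$ sites, and that these can be updated in $O(K)$ operations. We write the dense part as

$$\beta E_d(\sigma)=\text{const}-\sum_\alpha w_\alpha\chi_\alpha(\sigma),\qquad w_\alpha>0,\quad\chi_\alpha(\sigma)\in\{0,1\}. \tag{1}$$

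Each term $\alpha$ involves at most $p$ spins, with $p$ fixed, and is called *satisfied* when $\chi_\alpha=1$. A coupling $-J_{ij}\sigma_i\sigma_j$ is one term of weight $2\beta|J_{ij}|$. Any $p$-spin interaction takes this form when sliced along its level sets. The relevant parameter is

$$L=\max_i\sum_{\alpha\ni i}w_\alpha . \tag{2}$$

The costs per accepted flip compare as follows.

| Method | Order of the cost per flip |
|---|---|
| Metropolis with cached local fields | $1/a+D$ |
| BKL, waiting time method, importance tempering | $D$ |
| RRR | at least $D$ |
| Poisson minibatching | $K+(1+L)^2/a$ |
| SRF, at fixed $\eta$ | $K+(1+L)^2$ |

The rate estimator we use is that of [12], and placing Poisson events on bonds goes back to Fukui and Todo [14]. Keeping estimation noise in the state of the chain is the pseudo-marginal idea [15]. A rejection-free pseudo-marginal sampler is given in [8], but it re-estimates the neighboring moves at every step.

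Our contribution is to store the samples in a form whose equilibrium law does not depend on $\sigma$. A flip then leaves the samples of all other spins valid, and changes only the few rates whose samples involve the flipped spin. We show that this can be done with no rejections and with an arbitrarily small loss of statistical efficiency.

Section II reviews BKL and RRR. Section III defines SRF and proves its statistical guarantees, and section IV treats the dynamics out of equilibrium. Costs are derived in section V, and section VI applies the results to specific models, including those of [3].

## II. The BKL and RRR Methods

Let $\sigma^{(i)}$ be the configuration $\sigma$ with spin $i$ flipped, and let $t_i(\sigma)=\pi(\sigma^{(i)})/\pi(\sigma)$. Fix a positive concave function $g$ on $(0,\infty)$ with $g(t)=t\,g(1/t)$. The usual choices are $\min(1,t)$ (Metropolis), $t/(1+t)$ (heat bath) and $\sqrt t$. Such a function is nondecreasing, so $g(t)/t=g(1/t)$ is nonincreasing. Therefore

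$$\min(1,c)\,g(t)\le g(ct)\le\max(1,c)\,g(t)\qquad(c>0). \tag{3}$$

Our *reference dynamics* is the continuous-time chain in which spin $i$ flips at rate $g(t_i(\sigma))$. BKL simulates it by waiting an exponential time of rate $z_\sigma=\sum_ig(t_i(\sigma))$ and then choosing a spin with probability proportional to its rate. We write $z=\mathbb E_\pi z_\sigma$ for the mean number of flips per unit time. With Metropolis rates, $a=z/N$. The Dirichlet form is

$$\mathcal E_0(G)=\frac12\sum_{\sigma,i}\pi(\sigma)\,g(t_i(\sigma))\left[G(\sigma^{(i)})-G(\sigma)\right]^2, \tag{4}$$

and we call its spectral gap $\lambda_0$. The asymptotic variance of an observable $f$ is

$$v_0(f)=\lim_{T\to\infty}T\,\mathrm{Var}\left(\frac1T\int_0^Tf(\sigma_\tau)\,d\tau\right).$$

After $n$ flips, the time average thus has asymptotic variance $z\,v_0(f)/n$.

RRR proposes spin $i$ with probability $p_i(\sigma)/z^s_\sigma$, where $p_i=\min(1,e^{-\beta\Delta_iE_s})$, $z^s_\sigma=\sum_ip_i$, and $\Delta_i$ denotes the change caused by the flip. After the Metropolis–Hastings test, the flip has probability

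$$p_i(\sigma)\min\left(\frac1{z^s_\sigma},\frac{e^{-\beta\Delta_iE_d}}{z^s_{\sigma^{(i)}}}\right)\le\frac{\min(1,t_i(\sigma))}{\min(z^s_\sigma,z^s_{\sigma^{(i)}})}. \tag{5}$$

The shift $\Delta_iE_d$ must be recomputed at each attempt, or cached and updated after each flip. In both cases a flip costs at least of order $D$.

## III. The SRF Method

### A. Sketches

Fix $\delta>0$. A *sketch* $S$ of site $i$ is a collection of marks on the terms $\alpha\ni i$. In a *fresh* sketch, each term independently receives

- a Poisson number of *plain* marks, with mean $w_\alpha/\delta$;
- a Poisson number of *conditional* marks, with mean $w_\alpha$.

We call this law $\mu_i$, or simply $\mu$. It does not depend on $\sigma$, and the mean number of marks is at most

$$\Lambda=L(1+\delta)/\delta .$$

Plain marks are always *active*. A conditional mark is active when its term is satisfied. Let $x_\alpha$ be the number of active marks on $\alpha$. For a fresh sketch in configuration $\sigma$, the $x_\alpha$ are independent Poisson variables with means $(w_\alpha/\delta)(1+\delta)^{\chi_\alpha(\sigma)}$. We call their joint law $Q_\sigma(x)$.

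The sketch provides an estimate of $t_i(\sigma)$ and a flip rate:

$$\hat t_i(\sigma,S)=e^{-\beta\Delta_iE_s}(1+\delta)^{\sum_\alpha x_\alpha\Delta_i\chi_\alpha},\qquad\rho_i(\sigma,S)=g\big(\hat t_i(\sigma,S)\big). \tag{6}$$

When the site is fixed we drop the index $i$ and write $\sigma'=\sigma^{(i)}$.

**Lemma 1.** If $S$ has active counts $x$ in $\sigma$, then

$$\hat t(\sigma,S)=\frac{\pi(\sigma')Q_{\sigma'}(x)}{\pi(\sigma)Q_\sigma(x)}. \tag{7}$$

For a fresh sketch, the ratio $W=\hat t/t$ satisfies, for every real $k$,

$$\ln\mathbb EW^k=L_\uparrow\psi(k)+L_\downarrow\psi(1-k),\qquad\psi(k)=\frac{(1+\delta)^k-1-k\delta}{\delta}. \tag{8}$$

Here $L_\uparrow$ and $L_\downarrow$ are the total weights of the terms that the flip makes satisfied and unsatisfied, so that $L_\uparrow+L_\downarrow\le L$.

*Proof.* The Poisson formula gives

$$\frac{Q_{\sigma'}(x)}{Q_\sigma(x)}=\prod_\alpha e^{-w_\alpha\Delta\chi_\alpha}(1+\delta)^{x_\alpha\Delta\chi_\alpha}.$$

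Multiplying by $t=e^{-\beta\Delta E_s}\prod_\alpha e^{w_\alpha\Delta\chi_\alpha}$ proves (7), and shows that the displayed product equals $W$.

A Poisson variable $X$ of mean $\lambda$ has $\mathbb Ec^X=e^{\lambda(c-1)}$. A term with $\Delta\chi_\alpha=1$ therefore contributes $w_\alpha\psi(k)$ to $\ln\mathbb EW^k$. A term with $\Delta\chi_\alpha=-1$ contributes

$$\frac{w_\alpha(1+\delta)}{\delta}\left[(1+\delta)^{-k}-1\right]+kw_\alpha=w_\alpha\psi(1-k).$$

The other terms contribute nothing. ∎

For the rest of this section, fix $0<\eta\le1$ and set

$$\delta=\frac{\ln(1+\eta)}L,\qquad\text{so that}\qquad\Lambda=L+\frac{L^2}{\ln(1+\eta)}. \tag{9}$$

We have $\psi(0)=\psi(1)=0$, $\psi(2)=\delta$ and $\psi(-1)=\delta/(1+\delta)$. Hence $\mathbb EW=1$ and $\mathbb EW^{-1}\le1+\eta$. By the Cauchy–Schwarz inequality,

$$\left(\mathbb E|W^{-1}-1|\right)^2\le\mathbb E\left[\frac{(1-W)^2}W\right]\mathbb EW^{-1}\le\eta(1+\eta).$$

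Using $\max(1,y)=(1+y+|y-1|)/2$, we obtain

$$\mathbb E\max(1,W^{-1})\le A:=1+\frac{\eta+\sqrt{\eta(1+\eta)}}2. \tag{10}$$

Since $A\le1+1.21\sqrt\eta$, we have $A^2\le C:=1+4\sqrt\eta$.

### B. The algorithm

The state consists of $\sigma$ and one sketch $S_i$ for each site, initially fresh. Each step proceeds as follows.

1. Advance the clock by an exponential time of rate $\sum_i\rho_i(\sigma,S_i)$, and choose a site $i$ with probability proportional to $\rho_i$.
2. Apply both of the following operations to site $i$, in an order decided by a fair coin.
   - **Flip.** Delete the inactive marks of $S_i$ and reverse $\sigma_i$. Each remaining mark on a term that is now satisfied is declared conditional with probability $\delta/(1+\delta)$, independently. All other remaining marks are declared plain. Finally, draw a fresh set of conditional marks and add those that fall on terms now unsatisfied.
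   - **Renewal.** Draw a fresh sketch $S^*$, and replace $S_i$ by it with probability $\min\big(1,\rho_i(\sigma,S^*)/\rho_i(\sigma,S_i)\big)$, evaluated in the current configuration.
3. Update the rates that depend on $\sigma_i$.

The test in the renewal concerns only the sketch. The spin is flipped in every case.

Let $\hat z$ be the mean number of flips per unit time of this process, and let $v(f)$ be its asymptotic variance.

**Theorem 1.** For any $E_s$, $E_d$, $\beta$ and $g$, the following hold.

(a) The process is irreducible, and reversible with respect to $\Pi=\pi\otimes\mu_1\otimes\dots\otimes\mu_N$. From any initial state, the time average of any $f(\sigma)$ converges almost surely to its Boltzmann average.

(b) We have $\hat z\le z$, and $v(f)\le(1+4\sqrt\eta)\,v_0(f)$ for every $f$.

(c) The long-run average cost of a flip is $O(K+L+L^2/\eta)$.

(d) If, in addition, each sketch is replaced by a fresh one at a constant rate $\kappa$, then the spectral gap is at least $\min(\lambda_0/C,\kappa)$. The extra cost is $O(\kappa N(1+\Lambda))$ per unit time.

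By (b), a flip of SRF is statistically worth at least $1/C$ flips of BKL. The absence of rejections therefore does not hide a slower dynamics. With $\kappa=\lambda_0$ in (d), a relaxation time costs $O\big((z/\lambda_0+N)(K+\Lambda)\big)$, whereas Poisson minibatching needs of order $N/\lambda_0$ updates.

The statistical claims are proved below, and the costs in section V.

### C. Detailed balance

Fix a site. The other sketches do not change during its step, so we omit them.

Two independent Poisson variables, conditioned on their sum, are split binomially. The flip operation therefore draws the new sketch $S'$ from $\mu$ conditioned on having, in $\sigma'$, the active counts $x$ that $S$ had in $\sigma$. In particular,

$$\hat t(\sigma',S')=1/\hat t(\sigma,S).$$

Write $\hat t=\hat t(\sigma,S)$. The probability flux of a flip alone is zero unless the active counts agree, and is then

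$$\Phi(\sigma,S;\sigma',S')=\pi(\sigma)\,\mu(S)\,g(\hat t)\,\frac{\mu(S')}{Q_{\sigma'}(x)}.$$

The reverse flux is $\pi(\sigma')\mu(S')\,g(1/\hat t)\,\mu(S)/Q_\sigma(x)$. The two are equal by (7) and $g(\hat t)=\hat t\,g(1/\hat t)$.

The renewal is a Metropolis step, with kernel $R_\sigma$ reversible for the law $\nu_\sigma(S)\propto\mu(S)\rho(\sigma,S)$. A flip followed by a renewal has flux

$$X(\sigma,S;\sigma',S'')=\sum_{S'}\Phi(\sigma,S;\sigma',S')\,R_{\sigma'}(S'\to S''). \tag{11}$$

The symmetry of $\Phi$ and the reversibility of $R_{\sigma'}$ show that (11) is also the flux from $(\sigma',S'')$ to $(\sigma,S)$ of a renewal followed by a flip. The total flux of SRF is thus $(X+X^{\mathsf T})/2$, which is symmetric.

A step can end with any sketch at the flipped site. Any state can therefore be reached by flipping each spin once or twice.

By concavity, $\mathbb E\rho_i=\mathbb Eg(t_iW)\le g(t_i)$, so $\hat z\le z<\infty$. The chain of successive states then has a finite invariant measure. It follows that the process is non-explosive and positive recurrent, and the ergodic theorem completes the proof of (a).

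### D. Efficiency

Let $\mathcal E$ be the Dirichlet form of SRF.

**Lemma 2.** Let $F$ be a square-integrable function of the spins and the sketches, and let $G(\sigma)$ be its average over fresh sketches. Then $\mathcal E(F)\ge\mathcal E_0(G)/C$.

*Proof.* Symmetrizing a flux does not change its Dirichlet form, so we may compute $\mathcal E$ from $X$.

Fix $\sigma$ and $i$. Let $S$ and $S^*$ be independent fresh sketches of site $i$, and write $\hat t(\sigma,S)=tW$ and $\hat t(\sigma',S^*)=W^*/t$. Keeping only the accepted renewals in (11) gives

$$X(\sigma,S;\sigma',S^*)\ge\pi(\sigma)\mu(S)\mu(S^*)\,q,$$

where

$$q=g(tW)\min\left(1,\frac{g(W^*/t)}{g(1/(tW))}\right)=\min\big(g(tW),\;tW\,g(W^*/t)\big).$$

By (3), the first entry of the last minimum is at least $g(t)\min(1,W)$. The second is at least $g(t)\,W\min(1,W^*)$. Hence

$$q\ge g(t)\min(1,W)\min(1,W^*).$$

The variables $W$ and $W^*$ are independent and both satisfy (10), so $\mathbb E[1/q]\le C/g(t)$.

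Let $\Delta F=F(\sigma',S^*)-F(\sigma,S)$, with the other sketches fresh and the same in both terms. Then $\mathbb E\Delta F=G(\sigma')-G(\sigma)$, and the Cauchy–Schwarz inequality gives

$$g(t)\,[G(\sigma')-G(\sigma)]^2\le g(t)\,\mathbb E[1/q]\;\mathbb E[q(\Delta F)^2]\le C\,\mathbb E[q(\Delta F)^2].$$

Multiply by $\pi(\sigma)/2$ and sum over $\sigma$ and $i$. ∎

To prove (b), let $f(\sigma)$ have mean zero. Let $-H$ and $-H_0$ be the generators of SRF and of the reference dynamics. For $s>0$, put $F=(s+H)^{-1}f$.

The function $F$ is bounded and $\hat z$ is finite. All sums below therefore converge absolutely, and $\langle f,F\rangle=s\|F\|^2+\mathcal E(F)$ in $L^2(\Pi)$. Moreover $\langle f,F\rangle=\langle f,G\rangle$ and $\|G\|\le\|F\|$. By Lemma 2,

$$\begin{aligned}\langle f,(s+H)^{-1}f\rangle&=2\langle f,F\rangle-s\|F\|^2-\mathcal E(F)\\&\le2\langle f,G\rangle-s\|G\|^2-\mathcal E_0(G)/C\\&\le\langle f,(s+H_0/C)^{-1}f\rangle,\end{aligned} \tag{12}$$

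where the last step maximizes over $G$. The left side is the Laplace transform of the autocovariance of $f$, which is nonnegative by reversibility. As $s\downarrow0$, the two sides tend to $v(f)/2$ and $Cv_0(f)/2$. This proves (b).

For (d), the extra replacements add $\kappa\sum_i\mathbb E\,\mathrm{Var}_{S_i}F$ to the Dirichlet form. By the Efron–Stein inequality, this is at least $\kappa\,\mathbb E\,\mathrm{Var}(F\mid\sigma)$. Lemma 2 gives $\mathcal E(F)\ge(\lambda_0/C)\,\mathrm{Var}\,G$. The gap bound follows from $\mathrm{Var}F=\mathrm{Var}\,G+\mathbb E\,\mathrm{Var}(F\mid\sigma)$.

Importance tempering [7,8] replaces the waiting times by their means, which subtracts $\mathbb E_\pi[f^2/z_\sigma]$ from $v_0(f)$. The same replacement can be made in SRF. It subtracts $\mathbb E_\Pi[f^2/\sum_i\rho_i]$ from $v(f)$, which is at least as much by Jensen's inequality.

## IV. Dynamics out of equilibrium

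### A. Reproducing trajectories

Theorem 1 concerns equilibrium averages. To study quenches or nucleation, one needs the trajectory itself. Sketches can provide it if we accept a bounded fraction of rejections and a controlled error.

**Theorem 2.** Let $g(t)=t/(1+t)$ or $g(t)=\sqrt t$. Fix any initial configuration, any $n\ge1$ and any $0<\epsilon<1$. The first $n$ flips of the reference dynamics, together with their times, can be sampled within total variation distance $\epsilon$ at an expected cost per flip of

$$O\left(K+(1+L)^2\ln\frac{8Nn}\epsilon\right).$$

Drawing the initial sketches costs $N$ times this amount.

The algorithm combines thinning [16] with a randomized series of the kind used in Bernoulli factories [17]. Set

$$m=\left\lceil20\ln\frac{8Nn}\epsilon\right\rceil,\qquad\delta=\frac1{m(1+60L)},\qquad u=e^{-m/20}.$$

Draw one sketch for each site and never change it. Let $\tilde t_i(\sigma)$ be its estimate (6). For a given $\tilde t$, expand

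$$\frac{g(y\tilde t)}{g(\tilde t)}=1+\sum_{k\ge1}c_k(y-1)^k. \tag{13}$$

For heat-bath rates, $c_k=(1-g(\tilde t))(-g(\tilde t))^{k-1}$. For square-root rates, $c_k=\binom{1/2}{k}$. In both cases $|c_k|\le1$. Each step is as follows.

1. Advance the clock and select a site as in BKL, with rates $\frac32g(\tilde t_i)$.
2. Draw $k\ge1$ with probability $2^{-k}$, and draw $k$ fresh sketches of the selected site. Divide each of their estimates by $\tilde t_i$ and clip the result to $[3/4,5/4]$, obtaining $V_1,\dots,V_k$.
3. Flip the spin with probability $\frac23\left[1+2^kc_k\prod_{j=1}^k(V_j-1)\right]$.

The second term in the bracket has modulus at most $2^{-k}$, so the probability in step 3 always lies in $[1/3,1]$. Given the stored sketches, the spins form a Markov chain. By (13), its rates are $g(\bar V\tilde t_i)$, where $\bar V=\mathbb EV_1$.

*Proof of the error bound.* Let $k\in\{\pm m,1\pm m\}$. Then $k(k-1)\le2m^2$, and $(1+\delta')^{k-2}\le e$ for $0\le\delta'\le\delta$. Taylor's formula gives $\psi(k)\le3m^2\delta$, and (8) then gives $\mathbb EW^{\pm m}\le e^{m/20}$. By Markov's inequality,

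$$\Pr(W>e^{0.1})\le u,\qquad\Pr(W<e^{-0.1})\le u,\qquad\mathbb E\left[W\mathbf 1_{W>e^{0.1}}\right]\le e^{0.1}u. \tag{14}$$

Call $\sigma$ *good* if $|\ln(\tilde t_i/t_i)|\le0.1$ at every site. For any fixed $\sigma$, the stored sketches fail to make it good with probability at most $2Nu$.

Suppose $\sigma$ is good. Before clipping, $V_1$ equals $Wt_i/\tilde t_i$, whose mean is $t_i/\tilde t_i$. It is clipped only if $|\ln W|>0.1$, because $[e^{-0.2},e^{0.2}]\subset[3/4,5/4]$. By (14),

$$|\bar V-t_i/\tilde t_i|\le\tfrac34u+e^{0.2}u\le2u .$$

Thus $|\bar V\tilde t_i/t_i-1|\le3u$. By (3), every simulated rate is within a factor $1\pm3u$ of the reference rate.

Consider the joint density of the next flipped site $i$ and the waiting time $\tau$. In both chains it is at least

$$(1-3u)\,g(t_i)\,e^{-(1+3u)z_\sigma\tau}.$$

This function has total mass $(1-3u)/(1+3u)\ge1-6u$. From a good configuration, the next flips and their times can therefore be coupled to agree with probability at least $1-6u$.

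For each value of the stored sketches, couple the two chains in this way until they disagree or reach a configuration that is not good. The reference trajectory has the same law for every value of the sketches, so it is independent of them. The probability that one of its first $n$ configurations is not good is therefore at most $2Nnu$. The coupling fails with probability at most $(2N+6)nu\le8Nnu\le\epsilon$. ∎

The independence used in the last step makes a fixed set of sketches sufficient. They need to be accurate only along one trajectory, and not on all $2^N$ configurations.

### B. A lower bound

The algorithm of Theorem 2 learns the signs of the couplings only by evaluating marks. For $n$ proportional to $N$ and fixed $\epsilon$, it evaluates $O(N(1+L)^2\ln N)$ of them. The quadratic dependence on $L$ cannot be avoided.

**Proposition 3.** Let $4\le L\le\sqrt N/5$. There is a family of pairwise models on $2N$ spins, differing only in the signs of their dense couplings, with the following property. Any algorithm that samples the first $100N$ heat-bath flips and their times, within total variation distance $1/10$ on every member of the family, inspects at least $NL^2/800$ signs in expectation on some member.

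*Proof.* Take $N$ test spins and $N$ anchor spins, all initially $+1$. Couple test spin $i$ to anchor $j$ by $\beta J_{ij}=\zeta_{ij}L/(2N)$, with $\zeta_{ij}=\pm1$. Let $E_s$ be a field on the anchors, so strong that with probability at least $0.99$ none of them flips before time $1$.

Draw independent uniform signs $B_i$. Given these, draw the $\zeta_{ij}$ independently with means $bB_i$, where $b=4/L$. With the anchors frozen, the reduced field $h_i=\sum_j\beta J_{ij}$ has conditional mean $2B_i$ and variance at most $L^2/(4N)\le1/100$. Chebyshev's inequality gives $\Pr(B_ih_i<1)\le1/100$. Each test spin is resampled at rate $1$, so at time $1$

$$\mathbb E[B_i\sigma_i]=(1-e^{-1})\,\mathbb E[B_i\tanh h_i]\ge(1-e^{-1})(0.99\tanh1-0.01)>0.46 .$$

With frozen anchors, the probability of at least $100N$ flips by time $1$ is at most $1/100$. The algorithm's output thus determines a configuration $\hat\sigma$ whose law is within $0.1+0.01+0.01$ of the one just considered. Hence $\mathbb E[B_i\hat\sigma_i]\ge0.46-0.24>1/5$.

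Let $Y$ consist of the algorithm's random numbers and the signs it has seen, and let $n_q$ be the expected number of distinct signs inspected. Given $B$ and the past, each new sign has entropy at least $\ln2-b^2$. By the chain rule, the mutual information satisfies $I(B;Y)\le b^2n_q$.

The $B_i$ are independent, so $\sum_iI(B_i;Y)\le I(B;Y)$. Pinsker's inequality gives $\mathbb E[B_i\hat\sigma_i]\le\sqrt{2I(B_i;Y)}$. Summing over $i$ and applying the Cauchy–Schwarz inequality,

$$N/5\le\sqrt{2Nb^2n_q},$$

so $n_q\ge NL^2/800$. This holds on average over the family, and hence for some member. ∎

The proposition does not exclude faster algorithms for much longer runs, in which reading all the couplings in advance becomes affordable.

## V. Implementation details

We count as one operation a step of real arithmetic, a random number, or an evaluation of $g$ or of one $\chi_\alpha$.

For each site we prepare an alias table [18] for the weights $w_\alpha$, $\alpha\ni i$. This is done once, in time linear in the number of terms, and is unnecessary when the weights are equal. A fresh sketch is obtained by drawing the two Poisson totals and placing each mark with the table, at expected cost $O(1+\Lambda)$.

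The rates are kept in the structure of [19], which allows drawing an index with probability proportional to its weight, and changing a weight, in constant expected time. With the binary tree used in [3], our bounds and that for BKL acquire a factor $\log N$.

Each site stores the exponent in (6), which is an integer, and each mark stores its contribution to that exponent. Each spin keeps a doubly linked list of the marks, in all sketches, whose terms contain it. A mark is inserted or deleted in $O(p)$ operations. After a flip we traverse the list of the flipped spin, recompute the contributions, and update the rates of the sites that own those marks. The sparse part requires $O(K)$ further updates.

*Costs in Theorem 1.* By the ergodic theorem, the long-run cost per flip is the expected cost of a step in which $(\sigma,S_1,\dots,S_N,i)$ has weight proportional to $\Pi\,\rho_i$. Given $\sigma$ and $i$, the sketch $S_i$ has law $\nu_\sigma$, and all other sketches are fresh.

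The other sketches therefore contain, on average, at most $(p-1)\Lambda$ marks on terms involving $i$.

The renewal preserves $\nu_\sigma$. By the symmetry of $\Phi$, the flip maps $\nu_\sigma$ to $\nu_{\sigma'}$. Every sketch of site $i$ handled during the step is thus fresh or has one of these two laws.

Adding one mark multiplies $\rho$ by at most $1+\delta$, by (3) and (6). Apply the identity $\mathbb E[Xh(X)]=\lambda\,\mathbb Eh(X+1)$, valid for a Poisson variable $X$ of mean $\lambda$, to each kind of mark on each term. The mean size of a sketch under $\nu_\sigma$ is then

$$\frac{\mathbb E_\mu[\rho\,|S|]}{\mathbb E_\mu\rho}\le(1+\delta)\Lambda=\Lambda+L+\ln(1+\eta)\le2\Lambda+1 .$$

A step therefore costs $O(K+\Lambda)$, which proves (c). In (d), the sketch removed and the sketch inserted both have law $\mu$, so a replacement costs $O(1+\Lambda)$.

*Costs in Theorem 2.* Here $\Lambda=L+Lm(1+60L)$. A flip takes at most three attempts on average, and an attempt uses two fresh sketches on average.

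The length $\ell_j$ of the list of spin $j$ is fixed during the run, and is Poisson with mean at most $p\Lambda$. Hence

$$\mathbb E\max_j\ell_j\le\ln\sum_j\mathbb Ee^{\ell_j}\le\ln N+(e-1)p\Lambda .$$

The expected cost per flip is $O(K+\Lambda+\ln N)$, whether or not the coupling succeeds. This completes both proofs.

## VI. Applications

The comparisons below are operation counts at fixed $\eta$. We have not run simulations.

### A. Dense models at low temperature

We first exhibit models on which the gain over every other method in the table is superpolynomial. Take $E=-\sum_{i<j}J_{ij}\sigma_i\sigma_j$, with arbitrary couplings in $[1/N,2/N]$ and $N\ge4$. Then $L\le4\beta$, and SRF costs $O(1+\beta^2)$ per flip.

A configuration with $k\le N/2$ minority spins lies at least $2k(N-k)/N\ge k$ above the two ground states. Thus $\Pr(k)\le\binom Nke^{-\beta k}$, and $\mathbb Ee^{\beta k/2}\le\exp(Ne^{-\beta/2})$. Jensen's inequality gives $\mathbb Ek\le2Ne^{-\beta/2}/\beta$.

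If $k<N/4$, every majority spin feels an aligning field of at least $(N-3k-1)/N>0$. In every configuration, therefore, at most $4k$ spins can flip without raising the energy. In equilibrium, uphill and downhill flips are equally frequent, so the Metropolis acceptance rate satisfies

$$a\le8\,\mathbb Ek/N\le16\,e^{-\beta/2}/\beta .$$

At $\beta=2\ln N$, the methods compare as follows.

- BKL and the informed methods update $N-1$ local fields per flip.
- A reversible scheme that chooses sites uniformly cannot flip more often than Metropolis. It needs at least $(N\ln N)/8$ attempts per flip. This covers clock Monte Carlo and Poisson minibatching.
- For RRR, let $E_s$ be any subgraph of the couplings, of degree $K$. If $K\le N/\beta$, then $z^s_\sigma\ge e^{-4}N$, and by (5) the acceptance rate is at most $e^4a$. If instead all spins are given more than $N/\beta$ sparse neighbors, each flip requires that many updates. Either way the cost is $\Omega(N/\ln N)$ per flip, even if $\Delta E_d$ is supplied for free.
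- SRF costs $O(\ln^2N)$ per flip.

Theorems 1 and 2 do not require ferromagnetic couplings. Consider a $d$-dimensional lattice with $|J_{ij}|\le r_{ij}^{-\theta}$, arbitrary signs and $\beta\ge1$. For $\theta>d$, put the couplings of range at most $r_0$ into $E_s$. Then $K=O(r_0^d)$ and $L=O(\beta r_0^{d-\theta})$. The choice $r_0=\beta^{2/(2\theta-d)}$ gives a cost per flip of

$$O\big(\beta^{2d/(2\theta-d)}\big),$$

uniformly in $N$. For $\theta=d$, as with dipolar and RKKY couplings, the cost is $O(\beta^2\ln^2N)$.

### B. Quantum Monte Carlo

The first two-component model studied in [3] is the Sherrington–Kirkpatrick (SK) model in a transverse field, with $J_{ij}=\pm1/\sqrt N$. Its Suzuki–Trotter form with $M$ slices is

$$E=-\gamma\sum_{i,k}\sigma_{ik}\sigma_{i(k+1)}-\frac1M\sum_k\sum_{i<j}J_{ij}\sigma_{ik}\sigma_{jk}.$$

Taking the first sum as $E_s$ gives $K=O(1)$ and $L<2\beta\sqrt N/M$. SRF therefore costs

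$$O\left(1+\beta^2N/M^2\right)$$

per flip, uniformly in the transverse field. RRR and BKL cost of order $N$.

For example, with $N=1024$, $\beta=2$, $M=64$ and $\eta=1$, a fresh sketch has fewer than $8$ marks on average, in place of $1023$ dense couplings. This comparison concerns single-flip methods. We make no claim relative to cluster or world-line updates.

### C. Robust ensemble

The second model in [3] couples $M$ replicas of the SK model through a term that involves, at each site, only the $M$ copies of that spin. Taking this term as $E_s$ gives $K=M$ and $L<2\beta\sqrt N$. The cost per flip is $O(M+\beta^2N)$, for any strength of the coupling between replicas.

Fully aligned replicas behave as one system at inverse temperature $\beta_{\rm eff}=\beta M$. At fixed $\beta_{\rm eff}$ the cost is $O(M+\beta_{\rm eff}^2N/M^2)$, which is much smaller than $N$ when $\beta_{\rm eff}\ll M\ll N$. At the value $\beta=0.4$ used in [3], the sketch size is comparable to $N$ and we expect no gain.

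## VII. Conclusions

We have shown that rejection-free sampling does not require a sparse interaction graph. With one stored sketch per spin, the dense component that RRR leaves to an acceptance test can be included in the flip rates. The resulting process samples the Boltzmann distribution exactly and is nearly as efficient per flip as BKL. Its cost depends neither on the dense connectivity nor on the Metropolis acceptance rate. With a logarithmic overhead, the same sketches also reproduce the heat-bath kinetics.

The gain over BKL requires $K+L^2\ll D$, so it does not extend to the classical SK model at $\beta$ of order one or larger. Proposition 3 shows that $L^2$ is a real barrier for short runs, and it remains open whether preprocessing can overcome it for long ones. The constants, especially those of Theorem 2, have not been optimized. The system sizes at which the method becomes advantageous in practice remain to be measured.
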